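# Flux-independent leptonic probes of non-unitarity in a DUNE-like near detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino–electron scattering has been proposed as a near-detector test of lepton non-unitarity, on the assumption that the flux is known to 3% or better. We remove this assumption. We derive two sum rules that hold for every neutrino spectrum and determine $\alpha_{11}^2$ and $\alpha_{22}^2$, with no expansion in these parameters. The only beam information they need is the flavour composition. For a DUNE-like exposure and an ideal detector, we estimate a statistical error of 1.25% on $\alpha_{11}^2$ with flux normalization and shape both free, against 1.36% for the original proposal with a perfectly known flux. If the flux is known, the error falls to 0.47%.

## I. Introduction

If neutrinos get their mass from heavy singlet fermions, the mixing matrix of the light states is not unitary, and both weak currents are modified [1,2]. Centelles Chuliá, Miranda and Valle [3] proposed to test this at a DUNE-like near detector. They found that the elastic $\nu_\mu e$ rate scales as $2\alpha_{22}^2-\alpha_{11}^2$ and the muon production rate as $\alpha_{22}^2$. Together the two rates fix both parameters, given a flux error of 0–3%, which those authors regard as too optimistic. The formalism has since been applied to reactor experiments [4].

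Later work has shown that the flux is a serious obstacle. Blennow et al. [5] stressed that a predicted flux already contains the non-unitarity factor of the production vertex. As we show below, once this is accounted for, rates at a fixed weak angle depend only on $\alpha_{22}/\alpha_{11}$. A recent DUNE near-detector study [6] takes normalization errors of order 10% and shape errors of 5%, and leaves the diagonal parameters out of its analysis.

Here we show that both parameters can be measured with no knowledge of the normalization or shape of the flux. We weight each recoil electron so that the electron sample has exactly the same response to neutrino energy as the muon sample. A second weight does the same for an angular moment.

The closest earlier idea is the NuSOnG proposal to normalize elastic scattering to inverse muon decay [7]. There the flux cancels only for a beam well above the 10.9 GeV muon threshold, and the method was judged unusable for Main Injector beams. Our cancellation is exact for any spectrum, including one that straddles the threshold.

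Other ingredients are also known. Approximate matching of response functions was used for solar neutrinos in Ref. [8]. Electron kinematics has been used to separate chiral couplings [9] and proposed as a flux constraint [10]. The shifts of the Fermi constant and weak angle are standard [11,12], and DUNE measurements of the couplings with flux priors were studied in Refs. [13,14]. To our knowledge, the sum rules of Sec. IV and the resulting flux-free determination are new.

## II. Theory preliminaries

Write the charged-current matrix as $K=(N\;\,S)$, with $KK^\dagger=1$. The block $N$ contains the light states and $S$ the states too heavy to be produced. Define $H=NN^\dagger=1-SS^\dagger$. In the triangular parametrization [2],

$$H_{ee}=\alpha_{11}^2,\qquad H_{\mu\mu}=\alpha_{22}^2+|\alpha_{21}|^2 .\tag{1}$$

Let $\varepsilon^2$ be the largest of the three quantities $1-H_{\alpha\alpha}$. Since $1-H$ is positive semidefinite, $|H_{\alpha\beta}|\le\varepsilon^2$ for $\alpha\ne\beta$. As in Ref. [3], we work at tree level. We also drop terms of relative order $m_e/T$, where $T$ is the recoil energy.

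Muon decay measures $G_\mu^2=G_F^2H_{ee}H_{\mu\mu}$. With $\alpha_{\rm em}$, $M_Z$ and $G_\mu$ as inputs, $s^2=\sin^2\theta_W$ therefore obeys

$$s^2(1-s^2)=\frac{\pi\alpha_{\rm em}}{\sqrt2\,G_FM_Z^2}=s_0^2(1-s_0^2)\sqrt{H_{ee}H_{\mu\mu}},\tag{2}$$

where $s_0^2$ is the Standard Model (SM) prediction. We use $s_0^2=0.23$ in numerical estimates. With $r=H_{\mu\mu}/H_{ee}$, Eq. (2) gives

$$\boxed{\;H_{ee}=\frac{s^2(1-s^2)}{s_0^2(1-s_0^2)}\,r^{-1/2},\qquad H_{\mu\mu}=\frac{s^2(1-s^2)}{s_0^2(1-s_0^2)}\,r^{1/2}\;}\tag{3}$$

It is thus enough to measure $r$ and $s^2$.

We describe the neutrinos of energy $E$ reaching the detector by a flux-weighted density matrix $\rho(E)$ in the light mass basis, and the antineutrinos by $\bar\rho(E)$. Set

$$\Phi=N\rho N^\dagger,\quad \bar\Phi=N^*\bar\rho N^T,\qquad f_{\bar\mu}=\frac{\bar\Phi_{\mu\mu}}{\Phi_{\mu\mu}},\quad f_e=\frac{\Phi_{ee}}{\Phi_{\mu\mu}},\quad f_{\bar e}=\frac{\bar\Phi_{ee}}{\Phi_{\mu\mu}} .\tag{4}$$

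We call the three ratios the *composition*, and take them to be continuously differentiable in $E$. The charged-current rate of flavour $\alpha$ on nuclei is proportional to $\Phi_{\alpha\alpha}$, with no further flavour-dependent factor of $H$. The composition can therefore be measured from ratios of nuclear event rates at equal energy. This requires ratios of SM cross sections, but no absolute cross section and no flux prediction.

## III. Scattering on electrons in the presence of non-unitarity for an arbitrary beam

### A. Elastic scattering

Let $g_L=s^2-\frac12$, $g_R=s^2$ and $\ell={\rm diag}(1+g_L,g_L,g_L)$. Light neutrinos couple to left-handed electrons through $N^\dagger\ell N$, and to right-handed electrons through $g_RN^\dagger N$. Squaring and summing over final mass states gives ${\rm tr}(\ell H\ell\Phi)$ and $g_R^2\,{\rm tr}(H\Phi)$, respectively. For antineutrinos the two chiralities exchange roles.

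Define $z=1-T/E=T\theta^2/2m_e$, where $\theta$ is the electron angle. For exposure $\mathcal E$, the event distribution is

$$\frac{d^2N_e}{dE\,dT}=\varphi(E)\left[A(E)+B(E)z^2\right],\qquad \varphi=\mathcal E\,\frac{2G_F^2m_e}{\pi}H_{ee}\Phi_{\mu\mu},\tag{5}$$

$$A=\frac{{\rm tr}(\ell H\ell\Phi)+g_R^2{\rm tr}(H^*\bar\Phi)}{H_{ee}\Phi_{\mu\mu}},\qquad B=\frac{g_R^2{\rm tr}(H\Phi)+{\rm tr}(\ell H^*\ell\bar\Phi)}{H_{ee}\Phi_{\mu\mu}} .\tag{6}$$

For diagonal $H$ and a beam with no tau flavour, these become exactly

$$\begin{aligned}A&=r\,(g_L^2+f_{\bar\mu}g_R^2)+f_e(1+g_L)^2+f_{\bar e}\,g_R^2,\\ B&=r\,(g_R^2+f_{\bar\mu}g_L^2)+f_e\,g_R^2+f_{\bar e}(1+g_L)^2 .\end{aligned}\tag{7}$$

Appendix B gives the remainder for general $H$ at zero distance. Its relative size is at most $6\varepsilon^4$ when $\varepsilon^2\le0.03$.

### B. Muon production

The reactions $\nu e^-\to\nu\mu^-$ and $\bar\nu e^-\to\bar\nu\mu^-$ carry the factors $H_{ee}\Phi_{\mu\mu}$ and $H_{\mu\mu}\bar\Phi_{ee}$. With the standard tree-level cross sections (see, e.g., Ref. [15]) and the threshold $E_0=m_\mu^2/2m_e$, the expected muon count for any $H$ is

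$$\langle N_\mu\rangle=\int\varphi\,M\,dE,\qquad M=\frac{(E-E_0)^2}{E}\left[1+\frac a3\Big(1+\frac{E_0}{2E}\Big)\right]\Theta(E-E_0),\tag{8}$$

where $a=rf_{\bar e}$. The same unknown function $\varphi$ appears in Eqs. (5) and (8).

### C. Two degeneracies

Suppose first that the number fluxes $\lambda_\alpha$ are known and $H$ is diagonal. Normalized production states [5] give $\Phi_{\alpha\alpha}=H_{\alpha\alpha}\lambda_\alpha$, so

$$\varphi=\mathcal E\,\frac{2G_\mu^2m_e}{\pi}\lambda_\mu,\qquad f_e=\frac{\lambda_e}{r\lambda_\mu},\qquad a=\frac{\lambda_{\bar e}}{\lambda_\mu}.\tag{9}$$

The muon count is then independent of $H$. At fixed $s^2$, the elastic rates scale as $r$ for muon flavour and as $1/r$ for electron flavour. A common rescaling of $\alpha_{11}$ and $\alpha_{22}$ is therefore invisible unless Eq. (2) is used. The factors of Ref. [3] correspond instead to $\Phi_{\alpha\alpha}=H_{\alpha\alpha}^2\lambda_\alpha$ and $s=s_0$.

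Suppose next that even the composition is unknown. All leptonic distributions are fixed by $\varphi$, $a$, $A$ and $B$. After a small change of $(r,s^2)$, we can restore $a$ by adjusting $f_{\bar e}$. We can then restore $A$ and $B$ by adjusting $f_{\bar\mu}$ and $f_e$, because the relevant determinant $r[g_R^4-g_L^2(1+g_L)^2]$ is non-zero. In a beam containing all four species, some composition information is thus indispensable.

## IV. Flux-independent sum rules

### A. Weights with a prescribed response

Give each electron with $T\ge T_1>0$ a weight $w(T)$. By Eq. (5), $\langle\sum_ew\rangle=\int\varphi\,Q\,dE$, where

$$Q(E)=\int_{T_1}^Ew(T)\left[A(E)+B(E)(1-T/E)^2\right]dT .\tag{10}$$

Every continuously differentiable response $Q$ with $Q(T_1)=0$ is produced by exactly one continuous weight. To see this, define $W(E)=\int_{T_1}^Ew(T)(E-T)^2dT$. Then $W''=2\int_{T_1}^Ew\,dT$, and with $\beta=B/A$, Eq. (10) reads

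$$E^2W''+2\beta W=\frac{2E^2Q}{A},\qquad W(T_1)=W'(T_1)=0,\qquad w=\tfrac12W''' .\tag{11}$$

This linear initial-value problem has a unique solution, so there is at most one weight. Conversely, the equation shows that its solution has a continuously differentiable $W''$, with $W''(T_1)=0$. Taylor's formula then gives $W=\int_{T_1}^E\frac12W'''(T)(E-T)^2dT$, so $w=W'''/2$ does solve Eq. (10). The flux appears nowhere in this construction.

For constant composition, three derivatives of Eq. (11) give

$$\ddot w+5\dot w+(6+2\beta)\,w=\frac{(E^2Q)'''}{A},\tag{12}$$

where dots denote derivatives with respect to $L=\ln(E/T_1)$. The initial values at $L=0$ are $w=Q'(T_1)/A$ and $\dot w=T_1Q''(T_1)/A$.

The homogeneous solutions are $e^{-5L/2}\cos\omega L$ and $e^{-5L/2}\sin(\omega L)/\omega$, with $\omega^2=2\beta-\frac14$. They remain real for $\omega^2\le0$. In the weights below, $L$ is evaluated at the recoil energy.

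### B. Rate sum rule

Choose $T_1=E_0$ and $Q=M$. The resulting weight satisfies

$$\boxed{\;\Big\langle\sum_ew(T)\Big\rangle=\langle N_\mu\rangle\quad\text{for every flux }\varphi(E)\;}\tag{13}$$

This relation uses only electron energies and the number of muons. The neutrino energy need not be reconstructed.

For constant composition above $E_0$, the right side of Eq. (12) equals $6(1+a/3)/A$. The initial values are $w=0$ and $\dot w=(2+a)/A$. Hence $w=\hat w/R$, with $R=(A+B/3)/(1+a/3)$ and

$$\hat w=1-\Big(\frac{E_0}{T}\Big)^{5/2}\left[\cos\omega L+k\,\frac{\sin\omega L}{\omega}\right],\qquad k=\frac52-\frac{(3+\beta)(2+a)}{3+a}.\tag{14}$$

The sum rule then takes the form

$$\boxed{\;\frac{\langle\sum_e\hat w(T)\rangle}{\langle N_\mu\rangle}=R=\frac{A+B/3}{1+a/3}\;}\tag{15}$$

The right side is the electron-to-muon ratio at infinite energy. The weight recovers this limit exactly from any beam with some flux above threshold.

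As a check, $\beta=a=0$ gives $\hat w=1-E_0^2/T^2$. Its integral from $E_0$ to $E$ is $(E-E_0)^2/E$, as required.

### C. Angular sum rule

Now let $T_1=T_{\min}$ be the detection threshold. The response of $\sum_ez$ is

$$Q=E\left(\tfrac12Az_m^2+\tfrac14Bz_m^4\right),\qquad z_m=1-T_{\min}/E .$$

Let $m(T)$ be the weight with this response. Then

$$\boxed{\;\Big\langle\sum_e\Big[\frac{T\theta^2}{2m_e}-m(T)\Big]\Big\rangle=0\quad\text{for every flux }\varphi(E)\;}\tag{16}$$

For constant composition, the right side of Eq. (12) is $3+\frac32\beta(1-e^{-4L})$, with initial values $m=0$ and $\dot m=1$. The solution is

$$m=m_\infty-b\,e^{-4L}+e^{-5L/2}\left[(b-m_\infty)\cos\omega L+\Big(1-\frac{3b+5m_\infty}{2}\Big)\frac{\sin\omega L}{\omega}\right],\tag{17}$$

where $m_\infty=\frac{3(2+\beta)}{4(3+\beta)}$ and $b=\frac{3\beta}{4(1+\beta)}$.

Because Eq. (16) is linear in $\theta^2$, it survives angular smearing. Suppose the two-dimensional angle is measured with an error of zero mean and known mean square $v(T)$. Then $\theta_{\rm meas}^2-v(T)$ has mean $\theta^2$, and Eq. (16) remains exact with this replacement, whatever the shape of the resolution function.

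### D. Extracting the parameters

For any composition, Eqs. (13) and (16) are two flux-free conditions on $(r,s^2)$. For constant composition, the angular rule has no spurious solution. If the true ratio is $\beta_*$ and the weight is built from a trial value $\beta$, the left side of Eq. (16) equals

$$(\beta_*-\beta)\int\varphi\,A\,J\,dE,\qquad J(E)=\int_{T_{\min}}^E(z-m)\,z^2\,dT .\tag{18}$$

Appendix A proves that $J>0$ for all $E>T_{\min}$. The only root is therefore $\beta=\beta_*$, whatever the flux.

For a muon-flavour beam with $f\equiv f_{\bar\mu}\neq1$, Eq. (15) then gives $R$, and Eq. (7) can be inverted in closed form:

$$s^2=\frac{t}{2(1+t)},\quad t=\sqrt{\frac{\beta-f}{1-f\beta}},\qquad r=\frac{3R}{(3+f)g_L^2+(1+3f)g_R^2}.\tag{19}$$

Equation (3) now yields $H_{ee}$ and $H_{\mu\mu}$ uniquely. With an electron-flavour admixture we claim only local uniqueness, which follows for the DUNE-like benchmark from the linearized inversion in Sec. V B.

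The sum rules also distinguish heavy from light singlets. If all singlets are light, then $H=1$, and Eq. (6) involves only the diagonal entries of $\Phi$ and $\bar\Phi$. Both rules then hold with $r=1$ and $s=s_0$ for any oscillation pattern, once any tau flavour is included in the composition. Light sterile neutrinos can mimic a rate deficit, but they cannot violate the sum rules.

## V. Testing non-unitarity at a near detector

The numbers below come from linear error propagation applied to the event tables of Ref. [3], for 3.5 years in each beam mode. They are estimates and involve no simulation. We write $\delta_i=\alpha_{ii}^2-1$ and $\delta_\pm=\delta_2\pm\delta_1$. Then $\delta\ln r=\delta_-$, and Eq. (2) gives $\delta s^2=0.164\,\delta_+$. It follows that

$$\delta\ln g_L^2=-1.215\,\delta_+,\qquad\delta\ln g_R^2=1.426\,\delta_+,\qquad\delta\ln(1+g_L)^2=0.449\,\delta_+ .\tag{20}$$

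The recoil spectrum is thus distorted already at order $\varepsilon^2$.

| Species | Events, $\nu$ mode | Events, $\bar\nu$ mode | Relative rate shift at known flux | $p$ |
|---|---|---|---|---|
| $\nu_e$ | 2800 | 1530 | $-\delta_-+0.481\,\delta_+$ | 0.032 |
| $\nu_\mu$ | 31400 | 5800 | $\delta_--0.700\,\delta_+$ | 0.195 |
| $\bar\nu_e$ | 430 | 780 | $-\delta_-+0.673\,\delta_+$ | 0.771 |
| $\bar\nu_\mu$ | 3200 | 20000 | $\delta_-+0.595\,\delta_+$ | 0.315 |

*Table I. Electron events from Ref. [3], their response to non-unitarity, and the fraction $p$ belonging to the $z^2$ term. The last two columns neglect the 0.2 GeV threshold.*

The tabulated muon counts are 18280 and 14430 in the two modes. The cross section printed in Ref. [3] lacks one factor of $1-E_0/E$ compared with Eq. (8). For a flux tail $\propto E^{-\gamma}$, restoring this factor multiplies the count by $2/\gamma$. We therefore quote results both for the tabulated counts and for half of them.

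### A. Known flux shape

From Table I, the relative shifts of the electron counts in the two modes are

$$\Delta_\nu=-1.317\,\delta_1+0.341\,\delta_2,\qquad\Delta_{\bar\nu}=-0.512\,\delta_1+1.159\,\delta_2 .\tag{21}$$

Hence $\delta_1=-0.858\,\Delta_\nu+0.253\,\Delta_{\bar\nu}$, with a statistical error of 0.47%. If the normalization of each mode is free, we divide each electron count by the muon count of that mode, and the error becomes 0.81%.

For comparison, the factors of Ref. [3] give $\Delta_e=1.748\,\delta_2-0.748\,\delta_1$ for the total electron sample and $\Delta_\mu=0.981\,\delta_2+0.019\,\delta_1$ for the muon sample. Thus $\delta_1=2.28\,\Delta_\mu-1.28\,\Delta_e$, with an error of 1.36%. With free normalizations, those factors constrain only $\delta_-$.

### B. Arbitrary flux

For the angular rule, we approximate the composition of each mode by its average in Table I and first take an ideal detector with $T_{\min}\to0$. With $p=\beta/(3+\beta)$,

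$$\bar z=\frac12+\frac p4,\qquad{\rm Var}\,z=\frac1{12}+\frac p{60}-\frac{p^2}{16},\qquad\delta\bar z=\frac{p(1-p)}4\,\delta\ln\beta .\tag{22}$$

The two modes have $p=0.199$ and $0.287$, and $\delta\ln\beta=1.90\,\delta_+$ and $-1.44\,\delta_+$. We neglect the $\delta_-$ terms, whose coefficients are below 0.04. The errors on $\ln\beta$ are 3.7% and 3.4%, and the optimal combination is

$$\delta_+=7.7\,\delta\bar z_\nu-5.7\,\delta\bar z_{\bar\nu},\qquad\sigma(\delta_+)=1.50\%\times D .\tag{23}$$

The factor $D$ allows for degradation by the threshold and the angular resolution. We have not computed it, and show results for $D=1$ and $D=2$.

The rate rule needs the composition above $E_0$, which Ref. [3] does not tabulate. As a benchmark we assume $(f_{\bar\mu},f_e,f_{\bar e})=(0.5,\,0.04,\,0.02)$. This gives $A=0.122$, $B=0.102$ and $R=0.155$, and Eq. (14) gives $0\le\hat w\le1.01$.

Let $\Delta_R$ be the relative deviation of $\sum_e\hat w/N_\mu$ from its SM value, with $\hat w$ held fixed. Poisson statistics gives, for every spectrum,

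$${\rm Var}\,\Delta_R=\frac{\langle\sum\hat w^2\rangle}{\langle\sum\hat w\rangle^2}+\frac1{N_\mu}\le\frac{1.01/R+1}{N_\mu}\simeq\frac{7.5}{N_\mu}.\tag{24}$$

At fixed weight, the electron sum is proportional to $A+\zeta B$. Here $\zeta$ is the flux average of $\int\hat wz^2dT$ divided by that of $\int\hat w\,dT$. Appendix A proves $0<\zeta<1/3$ for every flux. Equations (7), (8) and (20) then give

$$\Delta_R=c_-\delta_-+c_+\delta_+,\qquad0.806\le c_-\le0.823,\qquad-0.33\le c_+\le-0.17 .$$

Solving for $\delta_1$,

$$\delta_1=-\frac{\Delta_R}{2c_-}+\frac12\Big(1+\frac{c_+}{c_-}\Big)\delta_+ ,\tag{25}$$

where the two coefficients have magnitudes of at most 0.62 and 0.40.

The two statistics share some electrons. For mode $j$ with $N_j$ electrons,

$${\rm Cov}(\Delta_R,\bar z_j)=\frac{\langle\sum_j\hat w\,(z-\bar z_j)\rangle}{N_j\langle\sum\hat w\rangle}.$$

This covariance is negative, since $\hat w$ favours large $T$ and hence small $z$. By Eqs. (23) and (25), it raises the variance of $\delta_1$ only in neutrino mode. That mode supplies 56% of the weighted sum and has $\bar z=0.55$, so the magnitude of its covariance is at most $0.55\times0.56/37830$. Collecting terms,

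$$\boxed{\;\sigma^2(\alpha_{11}^2)\lesssim\frac{2.9}{N_\mu}+(3.6\,D^2+3.1\,D)\times10^{-5}\;}\tag{26}$$

The corresponding expression for Ref. [3], with an exactly known flux, is $5.2/N_\mu+2.5\times10^{-5}$.

### C. Analysis

| Flux knowledge | Factors of Ref. [3] | This work |
|---|---|---|
| Exact | 1.36 (1.85) | 0.47 (0.47) |
| 2% error on each sample | 3.9 (4.1) | 1.8 (1.8) |
| Known shape, free normalization in each mode | no constraint | 0.81 (1.05) |
| Free shape and normalization, $D=1$ | no constraint | 1.25 (1.56) |
| Free shape and normalization, $D=2$ | no constraint | 1.7 (2.0) |

*Table II. Estimated $1\sigma$ error on $\alpha_{11}^2$ in percent, with $\alpha_{22}$ free and without imposing $\alpha_{ii}\le1$. Values in parentheses use half the muon counts. The second row uses total counts with uncorrelated errors, as in Ref. [3].*

Under the flux assumptions of Ref. [3], the error on $\alpha_{11}^2$ improves by a factor of two to four. With no flux information, it is comparable to what Ref. [3] obtains from a perfectly known flux, and smaller for an ideal detector. The benchmark composition matters little. Setting $f_{\bar\mu}=0$ or $1$ changes 1.25% to about 1.26%, and doubling $f_e$ gives 1.4%.

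For $\alpha_{22}^2$, the flux-free error is about 1.6% at $D=1$. With an exact flux there is no gain on this parameter: we find 0.61%, against 0.54% from Ref. [3]. If the flux is exact and $\alpha_{22}$ is fixed to one, the errors on $\alpha_{11}^2$ are 0.37% here and 0.52% there.

The last two rows of Table II correspond to a 90% CL reach in $1-\alpha_{11}^2$ of 2.1–3.2%. A recent projection for thirteen years of DUNE oscillation data gives $\alpha_{11}>0.984$, or 3.2%, with one parameter varied at a time [16]. That projection includes detector effects, whereas ours is statistical.

Systematic errors unrelated to the flux remain:

- A 2% error on $f_{\bar\mu}$ or $f_e$ above $E_0$ shifts $\alpha_{11}^2$ by at most about 0.3% or 0.2%, respectively.
- For a tail $\propto E^{-\gamma}$, a 1% error on the electron energy scale shifts $\alpha_{11}^2$ by about $0.6(\gamma-2)\%$ through the rate rule.
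- Backgrounds, efficiencies, resolution calibration and the known radiative corrections [15,17] must be included in a real analysis.

At this exposure the method does not match global electroweak and flavour fits, which bound heavy-singlet mixing at the per-mille level [12]. The advance is in what a near detector can establish from its own scattering data.

## VI. Conclusions and outlook

Leptonic scattering can determine $\alpha_{11}^2$ and $\alpha_{22}^2$ without a flux prediction. At tree level, the sum rules (13) and (16) hold for every spectrum and to all orders in the diagonal parameters, and the flavour-violating remainder is explicitly bounded. They are independent of how the production vertex is normalized, and light sterile neutrinos cannot violate them.

The remaining limitations are statistics, flavour ratios and detector calibration, so a full detector study is the natural next step. The construction uses only the forms of Eqs. (5) and (8). It therefore also applies to non-standard vector and axial couplings of neutrinos to electrons.

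## Appendix A: Positivity properties of the weights

Take constant composition and units in which $T_1=1$. Suppose that

$$E^2V''+2\beta V=F,\qquad V(1)=V'(1)=0,$$

and that $G=F/\sqrt E$ is non-negative and strictly increasing. Setting $V=\sqrt E\,U$ gives $\ddot U+\omega^2U=G$. Solving with the Green function $\sin(\omega L)/\omega$ and integrating by parts,

$$U(L)=C(L)\,G(0)+\int_0^LC(L-L')\,\dot G(L')\,dL',\qquad C(L)=\frac{1-\cos\omega L}{\omega^2}.\tag{A1}$$

For every real $\omega^2$, the function $C$ is non-negative with isolated zeros. Hence $V>0$ for $E>1$.

For the angular rule, take $V=E^2J=(E-1)^4/4E-W$. Equation (11) reads

$$E^2W''+2\beta W=E(E-1)^2+\frac{\beta(E-1)^4}{2E}.$$

The terms in $\beta$ cancel from $F$, leaving

$$F=E^2\left[\frac{(E-1)^4}{4E}\right]''-E(E-1)^2=\frac{(E^2-1)^2}{2E}.\tag{A2}$$

The hypothesis on $G$ holds, so $J>0$.

For the rate rule, first take $V=W$. Here $F=2E^2M/A$ satisfies the hypothesis, so $\int wz^2dT>0$. Next take

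$$V=E^2W''-6W=\frac{2E^2M}{A}-(6+2\beta)W,$$

for which

$$F=\frac2A\left[E^2(E^2M)''-6E^2M\right]=\frac2A\left[(8+2a)E^2-6E-a\right].\tag{A3}$$

The hypothesis holds again. Since $V=2E^2\int w\,(1-3z^2)\,dT$, we obtain $0<\int wz^2dT<\frac13\int w\,dT$ at every energy above threshold. Averaging over any flux gives $0<\zeta<1/3$.

## Appendix B: Flavour-violating contributions

At zero distance, a beam produced with number fluxes $\lambda_e$ and $\lambda_\mu$ has

$$\Phi_{\alpha\beta}=\sum_{\sigma=e,\mu}\lambda_\sigma\frac{H_{\alpha\sigma}H_{\sigma\beta}}{H_{\sigma\sigma}} .$$

Let $c={\rm diag}(c_e,c_\mu,c_\tau)$ stand for either $\ell$ or $g_R\mathbb 1$. Direct multiplication gives

$${\rm tr}(cHc\,\Phi)=\sum_{\sigma=e,\mu}\left(c_\sigma^2H_{\sigma\sigma}\Phi_{\sigma\sigma}+\lambda_\sigma X_\sigma\right),\tag{B1}$$

$$X_\mu=2c_ec_\mu|H_{e\mu}|^2+\Big(2c_\mu c_\tau+c_\tau^2\frac{H_{\tau\tau}}{H_{\mu\mu}}\Big)|H_{\mu\tau}|^2+\frac{2c_ec_\tau}{H_{\mu\mu}}{\rm Re}(H_{e\mu}H_{\mu\tau}H_{\tau e}).\tag{B2}$$

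The term $X_e$ follows by exchanging $e$ and $\mu$. Both are invariant under $H\to H^*$, so they also apply to antineutrinos.

Equation (7) keeps the first term of Eq. (B1), which is at least $\lambda_\sigma c_\sigma^2H_{\sigma\sigma}^2$. It is therefore enough to bound $|X_\sigma|/(c_\sigma^2H_{\sigma\sigma}^2)$. We use $|H_{\alpha\beta}|\le\varepsilon^2$ for $\alpha\neq\beta$ and $1-\varepsilon^2\le H_{\alpha\alpha}\le1$, and assume $\varepsilon^2\le0.03$.

Consider first $c=\ell$ and $\sigma=\mu$. Since $s^2\le s_0^2$, we have $q\equiv-c_e/c_\mu\le2.71$. The first two terms of Eq. (B2) have opposite signs, so

$$-\frac{2q\,\varepsilon^4}{(1-\varepsilon^2)^3}\le\frac{X_\mu}{c_\mu^2H_{\mu\mu}^2}\le\Big(2+\frac{1+2q\varepsilon^2}{1-\varepsilon^2}\Big)\frac{\varepsilon^4}{(1-\varepsilon^2)^2}.$$

In the other three cases $|c_\alpha/c_\sigma|\le1$ for all $\alpha$, and

$$\frac{|X_\sigma|}{c_\sigma^2H_{\sigma\sigma}^2}\le\Big(4+\frac{1+2\varepsilon^2}{1-\varepsilon^2}\Big)\frac{\varepsilon^4}{(1-\varepsilon^2)^2}.$$

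All these bounds are smaller in magnitude than $6\varepsilon^4$. Because the retained terms in $A$ and $B$ are positive, the same relative bound holds for $A$ and $B$ themselves.
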